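\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\mathfrak f}
\newcommand{\ee}{\mathrm e}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sign changes in half-integral weight]
{Short proofs for sign changes of Fourier coefficients in half-integral weight}
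\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in slightly stronger form, of the two theorems of Jiang, Lau, L\"u, Royer and Wu on sign changes of the coefficients of half-integral weight Hecke eigenforms, at squarefree integers and in arithmetic progressions.
\end{abstract}

\subjclass[2020]{11F30, 11F37}
\keywords{Half-integral weight, sign changes, squarefree integers, Voronoi formula}
\maketitle

\section{Introduction}

For Hecke eigenforms of integral weight, Matom\"aki \& Radziwi\l\l{} \cite{MR} used multiplicativity to find the order of magnitude of the number of sign changes of the coefficients. In half-integral weight the Hecke operators only link coefficients whose indices differ by a square factor, so other tools are needed.

Fix an integer $\ell\ge2$ and put $k=\ell+\frac12$. For $4\mid M$, let $\fS_k(M)$ be the space of cusp forms of weight $k$ on $\Gamma_0(M)$. Throughout,
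\[
\f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}\ee(nz)\in\fS_k(4),
\qquad \ee(z)=\ee^{2\pi\ic z},
\]
is a complete Hecke eigenform, that is, a nonzero eigenform of $\mathsf T(p^2)$ for every prime $p$. We assume that all $\lambda(n)$ are real. Given $\mathcal N\subset\N$, list the nonzero $\lambda(n)$ with $n\in\mathcal N$ in order of increasing $n$. A \emph{sign change} is a pair of neighbours of opposite signs in this list, and $\cC^{\mathcal N}_\f(x)$ counts the pairs with both indices in $[1,x]$.

Consider first the set $\flat$ of squarefree integers, and let $\varrho\ge0$ be such that $\lambda(t)\ll t^\varrho$ for $t\in\flat$. By Conrey \& Iwaniec \cite{CI}, any $\varrho>\frac16$ is admissible. Hulse, Kiral, Kuan \& Lim \cite{HKKL} showed that $\cC_\f^\flat(x)\to\infty$. Lau, Royer \& Wu \cite{LRW} obtained $\cC_\f^\flat(x)\gg x^\vartheta$ for $\vartheta<(1-4\varrho)/5$, and Jiang, Lau, L\"u, Royer \& Wu \cite[Theorem 1]{J2} enlarged the range to
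\begin{equation}\label{old}
0<\vartheta<\min\big(\tfrac{1-2\varrho}3,\tfrac14\big).
\end{equation}
Bounds of the much larger size $x^{1-\vep}$ were later proved, in various settings, by Lester \& Radziwi\l\l{} \cite{LR}, J\"a\"asaari, Lester \& Saha \cite{JLS} and Das \& Sarkar \cite{DS}. These rest on Waldspurger's formula, the quadratic large sieve and shifted convolution sums. Our concern is the simplicity of the proof, and we claim no record for the exponent.

\begin{theorem}\label{thm1}
Let $\ell\ge2$, let $\f\in\fS_k(4)$ be a complete Hecke eigenform with real coefficients, and let $0<\vartheta<\frac14$. Then
\[
\cC_\f^\flat(x)\gg_{\f,\vartheta}x^\vartheta\qquad(x\ge x_0(\f,\vartheta)).
\]
\end{theorem}

\begin{remark}
This contains \eqref{old} whatever the value of $\varrho$, and the proof uses no bound towards the Ramanujan conjecture for $\lambda(t)$. With such a bound the argument gives every $\vartheta<\frac12-\varrho$, hence every $\vartheta<\frac13$; see Remark~\ref{rem:rho}.
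\end{remark}

Next let $\cA=\{n\in\N: n\equiv a\pmod Q\}$. For $Q=1$ and $\f$ in the plus space, Meher \& Murty \cite{MM} found a sign change in $(x,x+x^{43/70+\vep}]$ for all large $x$. In \cite[Theorem 2]{J2} the length is reduced to $c_0x^{1/2}$, for odd $Q$, in three cases: $Q=1$; $a=0$ and every prime factor of $Q$ has odd exponent; $(a,Q)=1$ and $Q$ is squarefull. Our proof needs no condition on the exponents.

\begin{theorem}\label{thm2}
Let $\f$ be as in Theorem~\ref{thm1}, let $Q\ge1$ be odd, and let $a=0$ or $(a,Q)=1$. There exist $c_0,x_0>0$, depending only on $\f$ and $Q$, such that every interval $(x,x+c_0x^{1/2}]$ with $x\ge x_0$ contains a sign change of $\{\lambda(n)\}_{n\in\cA}$. Consequently $\cC_\f^\cA(x)\gg_{\f,Q}x^{1/2}$ for large $x$.
\end{theorem}

\section{Methodologies}

In \cite{J2} the two theorems have separate proofs. The first combines a Rankin--Selberg asymptotic with error $O(x^{3/4+\vep})$, the short interval argument of \cite{LRW}, and the main theorem of \cite{J1}, which continues $\sum_{t\in\flat}\lambda(t)t^{-s}$ to $\operatorname{Re}s>\frac12$. The second goes through functional equations of additive twists, a truncated Voronoi formula and the evaluation of Sali\'e sums. None of these is used here. Beyond the basic theory we quote only the Shimura correspondence and Deligne's bound, on which \cite{J2} also depends.

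Both theorems will come from Proposition~\ref{prop}: in a window of length $O(\sqrt x)$ at $x$, the positive and the negative coefficients each have total size $\gg x^{1/4}$. Since $k-\frac12$ is an integer, the smooth Voronoi formula involves only the ordinary Fourier transform in the variable $\sqrt n$. On its dual side the frequency $0$ is absent and some other frequency is present. We never need to know which one, so no exponential sum has to be evaluated. Summation formulas of this shape go back to Guinand \cite{Gu} (see also \cite{LevReti}), and checking them on Gaussians is a known device \cite{JM,RV}. The idea of isolating one frequency is that of Heath-Brown \& Tsang \cite{HBT}, as in \cite{J2}.

For Theorem~\ref{thm1} we count the sign changes without locating them. Wilton's bound for $\sum_{n\le x}\lambda(n)\ee(\alpha n)$ is uniform in $\alpha$. Thanks to this uniformity, the Hecke relation lets us delete the multiples of $p^2$ at the cost of a factor $1+O(p^{-1-\vep})$. It follows that $\sum_{t\in\flat}\lambda(t)t^{-\sigma}$ \emph{converges} for $\sigma>\frac12$. Each run of constant sign then contributes $O(1)$, whereas the series of absolute values grows like a power of $x$. Saha \cite{Sa} used the Hecke relation in a similar way to remove square factors from a second moment.

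For Theorem~\ref{thm2} it remains only to show that $\lambda$ is not identically zero on $\cA$. This appears as a hypothesis in \cite[Lemma 7.2]{J2}; we prove it in Sections~\ref{prep} and~\ref{S2}.

\section{Background}

We follow Shimura \cite[\S1]{Sh}, and take principal values of all powers. If $g\in\fS_k(M)$, then $(\operatorname{Im}z)^{k/2}|g(z)|$ is bounded, and for $\gamma=\sm ABCD\in\Gamma_0(M)$,
\begin{equation}\label{mod}
g(\gamma z)=J(\gamma,z)g(z),\qquad
J(\gamma,z)=\epsilon_D^{-2\ell-1}\Big(\frac CD\Big)(Cz+D)^k.
\end{equation}
Here $\epsilon_D=1$ or $\ic$ according as $D\equiv1$ or $3\pmod4$. When $C$ is a nonzero multiple of $4$, the symbol $(\frac C\cdot)$ is a character modulo $|C|$. For $p\mid M$, the operator $\mathsf T(p^2)$ on $\fS_k(M)$ replaces the $n$th Fourier coefficient by the $p^2n$th.

Put $\chi_p(n)=\big(\frac{(-1)^\ell n}p\big)$, and let all sequences vanish at non-integers. By \cite[Theorem 1.7]{Sh}, there are real numbers $\omega_p$ such that $c=\lambda$ satisfies
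\begin{equation}\label{hecke}
c(p^2n)=
\begin{cases}
\big(\omega_p-p^{-1/2}\chi_p(n)\big)c(n)-c(n/p^2)&(p>2),\\
\omega_2\,c(n)&(p=2)
\end{cases}
\end{equation}
for all $n\ge1$. By the Shimura correspondence \cite{Sh,Ni}, the product $(1-\omega_22^{-s})^{-1}\prod_{p>2}(1-\omega_pp^{-s}+p^{-2s})^{-1}$ is the normalized $L$-series of a cusp form of weight $2\ell$. Its coefficients are $O(n^\vep)$ by Deligne \cite{De}, so
\begin{equation}\label{deligne}
|\omega_2|\le1,\qquad|\omega_p|\le2.
\end{equation}
If $p>2$ and $p^2\nmid n$, then \eqref{hecke} gives $\lambda(p^{2j}n)=(U_j-p^{-1/2}\chi_p(n)U_{j-1})\lambda(n)$, where $U_j$ is the Chebyshev polynomial of the second kind evaluated at $\omega_p/2$. Since $|U_j|\le j+1$ and $|\omega_2|\le 1$, we get the familiar bound
\begin{equation}\label{square}
|\lambda(tr^2)|\le\tau(r^2)|\lambda(t)|\qquad(t\in\flat,\ r\ge1),
\end{equation}
where $\tau$ is the divisor function.

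For any integers $a$ and $Q\ge1$, set
\begin{equation}\label{fa}
\f_{a,Q}(z)=\sum_{n\equiv a\,(\mathrm{mod}\,Q)}\lambda(n)n^{(k-1)/2}\ee(nz)
=\frac1Q\sum_{u\,(\mathrm{mod}\,Q)}\ee\Big(-\frac{au}Q\Big)\f\Big(z+\frac uQ\Big).
\end{equation}
The next lemma is the usual computation behind twisting. Radu \cite{Ra} used relations of this kind to pass between progressions.

\begin{lemma}\label{twist}
If $\gamma=\sm ABCD\in\Gamma_0(4Q^2)$, then $\f_{a,Q}(\gamma z)=J(\gamma,z)\,\f_{aA^2,Q}(z)$.
\end{lemma}

\begin{proof}
For $u\in\Z$, the matrix
\begin{align*}
\gamma'&=\begin{pmatrix}1&u/Q\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-uD^2/Q\\0&1\end{pmatrix}\\
&=\begin{pmatrix}A+uC/Q&B-uBCD/Q-u^2CD^2/Q^2\\C&D-uCD^2/Q\end{pmatrix}
\end{align*}
lies in $\Gamma_0(4)$. Its lower right entry $D'$ is congruent to $D$ modulo $C/Q^2$, which is a multiple of $4$. Hence $\epsilon_{D'}=\epsilon_D$ and $(\frac C{D'})=(\frac{C/Q^2}{D'})=(\frac CD)$. So \eqref{mod} for $\gamma'$ gives $\f(\gamma z+u/Q)=J(\gamma,z)\f(z+uD^2/Q)$. Insert this in \eqref{fa} and use $AD\equiv1\pmod Q$.
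\end{proof}

\section{Smooth Voronoi formula}

In this section $a$ and $Q$ are arbitrary, and constants may depend on $\f$ and $Q$. Write $F(z)=\f_{a,Q}(z)=\sum_{n\ge1}a_F(n)\ee(nz)$ and
\[
\widehat\phi(\xi)=\int_\R\phi(r)\ee(-r\xi)\dd r,\qquad
\cD=-\frac1{2\pi\xi}\frac{\mathrm d}{\mathrm d\xi},\qquad
\xi_m=\frac{\sqrt m}Q.
\]

\begin{lemma}\label{voronoi}
Suppose $F\ne0$. There are numbers $b(m)\ll m^{k/2}$, not all zero, such that for every even $\phi\in C_c^\infty(\R\setminus\{0\})$,
\begin{equation}\label{vor}
\sum_{n\ge1}a_F(n)\phi(\sqrt n)=\sum_{m\ge1}b(m)\,(\cD^\ell\widehat\phi\,)(\xi_m).
\end{equation}
\end{lemma}

\begin{proof}
Let $G(z)=(-\ic z)^{-k}F(-1/(4Q^2z))$. Lemma~\ref{twist} with $\gamma=\sm10{-4Q^2}1$ says that $G$ has period $1$. With $y=\operatorname{Im}z$, the function $y^{k/2}|F(z)|$ is bounded by \eqref{fa}, hence so is $y^{k/2}|G(z)|$. Thus the $m$th Fourier coefficient of $G$ is $\ll y^{-k/2}\ee^{2\pi my}$ for all $y>0$. It therefore vanishes for $m\le0$ and is $\ll m^{k/2}$ for $m\ge1$. Returning to $F$, we obtain
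\begin{equation}\label{cusp}
F(z)=(-2\ic z)^{-k}\sum_{m\ge1}b(m)\,\ee\Big(-\frac{\xi_m^2}{4z}\Big)
\end{equation}
with $b(m)\ll m^{k/2}$ not all zero.

The Gaussian $\phi_z(r)=\ee(zr^2)$ has $\widehat{\phi_z}(\xi)=(-2\ic z)^{-1/2}\ee(-\xi^2/(4z))$, and $\cD\widehat{\phi_z}=(-2\ic z)^{-1}\widehat{\phi_z}$. So \eqref{cusp} is exactly \eqref{vor} for $\phi=\phi_z$.

For $\phi$ as in the statement, Fourier inversion for the function $u\mapsto\phi(\sqrt u)\ee^{2\pi u}$ in $C_c^\infty(0,\infty)$ gives
\[
\phi(r)=\int_\R\psi(v)\phi_{v+\ic}(r)\dd v
\]
with a Schwartz function $\psi$. Integrate \eqref{vor} for $\phi_{v+\ic}$ against $\psi(v)$. The interchanges are justified because $|\phi_{v+\ic}(r)|=\ee^{-2\pi r^2}$, while $\sum_m|b(m)|\exp\big(-\frac{\pi\xi_m^2}{2(1+v^2)}\big)$ grows at most polynomially in $v$.
\end{proof}

\begin{proposition}\label{prop}
Suppose $\f_{a,Q}\ne0$. There are constants $L,T_0>0$ such that, for all $T\ge T_0$ and both choices of sign,
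\[
\sum_{\substack{T<\sqrt n<T+L\\ n\equiv a\,(\mathrm{mod}\,Q)}}\max\{\pm\lambda(n),0\}\gg T^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $w\in C_c^\infty(0,\infty)$ and $T\ge1$, and apply \eqref{vor} to $\phi(r)=w(|r|-T)$. Then $\widehat\phi(\xi)=h(\xi)+h(-\xi)$ with $h(\xi)=\ee(-T\xi)\widehat w(\xi)$, and $\cD$ commutes with $\xi\mapsto-\xi$. By Leibniz's rule, $\ee(T\xi)\cD^\ell h(\xi)$ is a polynomial in $T$ with leading term $(\ic T/\xi)^\ell\widehat w(\xi)$, and all its coefficients decrease rapidly on $|\xi|\ge1/Q$. Hence
\begin{equation}\label{asym}
T^{-\ell}\sum_{n\ge1}a_F(n)w(\sqrt n-T)=\sum_\xi\beta(\xi)\ee(-T\xi)\widehat w(\xi)+O_w(T^{-1}),
\end{equation}
where $\xi$ runs over the numbers $\pm\xi_m$ with $m\ge1$, and $\beta(\pm\xi_m)=(\pm\ic/\xi_m)^\ell b(m)$.

Fix $\xi^*$ with $\beta(\xi^*)\ne0$, and a nonzero $W\in C_c^\infty(0,1)$ with $0\le W\le1$. For $L\ge1$ and $\eta\in\{0,\xi^*\}$, let $S_\eta$ be the left side of \eqref{asym} for
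\[
w(r)=W(r/L)\ee(\eta r),\qquad \widehat w(\xi)=L\widehat W\big(L(\xi-\eta)\big).
\]
For a large fixed $j$, the terms with $\xi\ne\eta$ contribute
\[
\ll L^{1-j}\sum_{\xi\ne\eta}|\beta(\xi)|\,|\xi-\eta|^{-j}\ll L^{-1}.
\]
Since $0$ is not among the $\xi$, we find that, up to errors $O(L^{-1})+O_L(T^{-1})$, the sum $S_0$ is zero and $|S_{\xi^*}|$ equals $L\widehat W(0)|\beta(\xi^*)|$. Choosing first $L$ and then $T_0$ large, we get
\[
|S_0|\le1,\qquad|S_{\xi^*}|\ge3\qquad(T\ge T_0).
\]
Write $S_0=P_+-P_-$, separating the positive and the negative terms. Then $|P_+-P_-|\le1$ and $P_++P_-\ge|S_{\xi^*}|\ge3$, so $P_\pm\ge1$. The result follows, as $T^{-\ell}n^{(k-1)/2}\asymp T^{-1/2}$ for $T<\sqrt n<T+L$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The symbol $\sum^\flat$ denotes a sum over squarefree integers.

\begin{lemma}\label{sieve}
Let $\sigma>\frac12$. Uniformly for $x\ge1$ and $\alpha\in\R$,
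\[
\sideset{}{^\flat}\sum_{t\le x}\lambda(t)\ee(\alpha t)\ll_{\f,\sigma}x^\sigma.
\]
\end{lemma}

\begin{proof}
For a sequence $c$, put
\[
\|c\|=\sup_{x>0,\ \alpha\in\R}x^{-\sigma}\Big|\sum_{n\le x}c(n)\ee(\alpha n)\Big|.
\]
Wilton's argument \cite{Wi} shows that $\|\lambda\|<\infty$. Indeed, for $x\ge1$,
\[
\sum_{n\le x}\lambda(n)n^{(k-1)/2}\ee(\alpha n)
=\int_{-1/2}^{1/2}\f\Big(\alpha+u+\frac\ic x\Big)\sum_{n\le x}\ee\Big(-nu-\frac{\ic n}x\Big)\dd u.
\]
The value of $\f$ is $\ll x^{k/2}$ and the geometric sum is $\ll\min(x,|u|^{-1})$. So the integral is $\ll x^{k/2}\log2x$, and partial summation gives $\sum_{n\le x}\lambda(n)\ee(\alpha n)\ll x^{1/2}\log2x$.

Now fix a prime $p$, and write $(Uc)(n)=c(p^2n)$ and $(Vc)(n)=c(n/p^2)$. Clearly $\|Vc\|=p^{-2\sigma}\|c\|$. For odd $p$, Gauss sums express $\chi_p$ as a combination of $p-1$ additive characters with coefficients of modulus $p^{-1/2}$, so $\|\chi_pc\|\le p^{1/2}\|c\|$. Thus if $c$ satisfies \eqref{hecke} at $p$, then $\|Uc\|\le4\|c\|$ by \eqref{deligne}, and
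\[
\|c-VUc\|\le(1+4p^{-2\sigma})\|c\|.
\]
The sequence $c-VUc$ is $c$ with its terms at multiples of $p^2$ replaced by zero. If $c$ satisfies \eqref{hecke} at a prime $q\ne p$, then so does $c-VUc$, because $p^2\mid q^2n$ is equivalent to $p^2\mid n$.

We may therefore start from $\lambda$ and apply this step to each prime $p\le x$ in turn. The resulting sequence agrees with $\mu^2\lambda$ on $[1,x]$, and its norm is at most $\|\lambda\|\prod_p(1+4p^{-2\sigma})<\infty$.
\end{proof}

Fix $\sigma>\frac12$. By Lemma~\ref{sieve} with a smaller exponent and partial summation, $\sum^\flat\lambda(t)t^{-\sigma}$ converges, so its sums over intervals are bounded. We can cut $[1,x]$ into $\cC_\f^\flat(x)+1$ intervals, on each of which the nonzero $\lambda(t)$ with $t\in\flat$ have one sign. Together with \eqref{square}, this gives
\begin{equation}\label{key}
x^{-\sigma}\sum_{n\le x}|\lambda(n)|
\le\sum_{r\ge1}\frac{\tau(r^2)}{r^{2\sigma}}\ \sideset{}{^\flat}\sum_{t\le x}\frac{|\lambda(t)|}{t^\sigma}
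\ll_{\f,\sigma}\cC_\f^\flat(x)+1.
\end{equation}
For large $x$, apply Proposition~\ref{prop} with $Q=1$ to $\gg\sqrt x$ disjoint intervals $(T,T+L)$ inside $[\frac12\sqrt x,\sqrt x]$. We obtain $\sum_{n\le x}|\lambda(n)|\gg_\f x^{3/4}$. Taking $\sigma=\frac34-\vartheta$ in \eqref{key} proves Theorem~\ref{thm1}.\qed

\begin{remark}\label{rem:rho}
The Rankin--Selberg method gives $\sum_{n\le x}\lambda(n)^2\sim D_\f x$ with $D_\f>0$; see \cite[\S3]{LRW} or \cite[Proposition 4.1]{WG}. Since $\lambda(n)\ll n^{\varrho+\vep}$ by \eqref{square}, we get $\sum_{n\le x}|\lambda(n)|\gg x^{1-\varrho-\vep}$. Then \eqref{key} yields Theorem~\ref{thm1} for $0<\vartheta<\frac12-\varrho$.
\end{remark}

\section{Preparation for the proof of Theorem \ref{thm2}}\label{prep}

The following non-vanishing statement is essentially due to Bruinier \cite{Br1,Br2}. We include a proof; its middle step is a special case of a lemma of Serre \& Stark \cite[Lemma 7]{SS}.

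\begin{lemma}\label{legendre}
Let $4\mid M$, let $p\nmid M$ be prime and let $\delta=\pm1$. Suppose that $\sum_{n\ge1}c(n)n^{(k-1)/2}\ee(nz)$ is a nonzero element of $\fS_k(M)$, and that $c$ satisfies \eqref{hecke} at $p$ with $|\omega_p|\le2$. Then $c(n)\ne0$ for some $n$ with $\chi_p(n)=\delta$.
\end{lemma}

\begin{proof}
Otherwise \eqref{hecke} gives $c(p^2n)=\kappa c(n)$ whenever $p\nmid n$, where $\kappa=\omega_p+\delta p^{-1/2}$. So the function
\[
H(z)=\sum_{n\ge1}\big(c(p^2n)-\kappa c(n)\big)n^{(k-1)/2}\ee(nz)
\]
has period $1/p$. It belongs to $\fS_k(Mp)$, by the description of $\mathsf T(p^2)$ at level $Mp$.

Choose $D>0$ with $D\equiv1\pmod M$ and $(\frac Dp)=-1$, and a matrix $\gamma=\sm AB{Mp}D\in\Gamma_0(Mp)$. Then $A\equiv1\pmod M$ and
\[
\gamma=\begin{pmatrix}1&\frac{A-1}{Mp}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\Mp&1\end{pmatrix}
\begin{pmatrix}1&\frac{D-1}{Mp}\\0&1\end{pmatrix}.
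\]
The outer factors are translations by multiples of $1/p$, so $H(\gamma z)=(Mpz+D)^kH(z)$. But $\epsilon_D=1$ and $(\frac{Mp}D)=(\frac Dp)=-1$, so \eqref{mod} gives the same formula with the opposite sign. Hence $H=0$.

Thus $c(p^2n)=\kappa c(n)$ for all $n$. Take $n$ with $c(n)\ne0$ and apply \eqref{hecke} to $p^2n$, to get $\kappa^2=\omega_p\kappa-1$. As $\kappa-\omega_p=\delta p^{-1/2}$, this forces $\kappa=-\delta p^{1/2}$ and $|\omega_p|=p^{1/2}+p^{-1/2}>2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{S2}

We first check that $\f_{a,Q}\ne0$.

\medskip
\emph{Case 1: $a=0$.} For odd $p$, \eqref{hecke} gives $\lambda(n)=\omega_p\lambda(p^2n)-\lambda(p^4n)$. So if $\lambda$ vanishes on the multiples of $p^2d$, it vanishes on the multiples of $d$. If $\f_{0,Q}$ were zero, we could start from $Q^2$ and remove one factor $p^2$ at a time, arriving at $\f=0$.

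\medskip
\emph{Case 2: $(a,Q)=1$.} Let $p_1,\dots,p_s$ be the primes dividing $Q$. For $0\le j\le s$, let $g_j$ be the part of the Fourier series of $\f$ supported on the $n$ with $(\frac n{p_i})=(\frac a{p_i})$ for all $i\le j$. This condition is unchanged when $n$ is multiplied by a square prime to $p_1\cdots p_j$. Hence $g_j\in\fS_k(4p_1^2\cdots p_j^2)$ by \eqref{fa} and Lemma~\ref{twist}, and for $j<s$ its normalized coefficients satisfy \eqref{hecke} at $p_{j+1}$. By Lemma~\ref{legendre}, $g_j\ne0$ implies $g_{j+1}\ne0$. Since $g_0=\f$, we get $g_s\ne0$.

So there is $n$ with $\lambda(n)\ne0$ and $(\frac np)=(\frac ap)$ for all $p\mid Q$. As $Q$ is odd, $a\equiv nA^2\pmod Q$ for some $A$ prime to $2Q$. Take $\gamma\in\Gamma_0(4Q^2)$ with upper left entry $A$. Lemma~\ref{twist} shows that $\f_{a,Q}(z)=J(\gamma,z)^{-1}\f_{n,Q}(\gamma z)$, which is not identically zero.

\medskip
In both cases Proposition~\ref{prop} applies. Taking $T=\sqrt x\ge\max(T_0,L)$, we find that $\lambda$ takes both signs on
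\[
\cA\cap\big(x,(\sqrt x+L)^2\big)\subset\big(x,x+3L\sqrt x\,\big].
\]
This is the first assertion, with $c_0=3L$. The second follows because $[x/2,x]$ contains $\gg\sqrt x$ disjoint intervals of this kind when $x$ is large.\qed

\end{document}
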